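\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Af}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Stable fields of transcendence degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A field $F$ is called {\it stable} if there is no formula $\phi(x,y)$ in the language of rings such that, for every $n$, one can find tuples $a_1,\dots,a_n,b_1,\dots,b_n$ from $F$ satisfying
$$
F\models \phi(a_i,b_j)\quad\Leftrightarrow\quad i\leq j.
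$$
An equivalent condition is that, for some infinite cardinal $\lambda$, there are at most $\lambda$ complete 1-types over any set of size $\lambda$ in any model of the theory of $F$.

Separably closed fields are stable, and the {\it stable fields conjecture} predicted that no other infinite field is. This holds for superstable fields \cite{CS}, for large fields \cite{JTWY} and in positive characteristic \cite{CFTY}. The main test case, $\CC(t)$, also turned out to be unstable \cite{DF, CFTY}. Very recently, Conant, Freitag, Terry, Tran, Walsberg and Ye \cite{new} obtained a counterexample by adjoining to $\Qbar$ the generic points of infinitely many varieties. Their field has infinite transcendence degree. This leaves the conjecture open for fields of finite transcendence degree, in particular for algebraic extensions of $\Qbar(t)$ and of $\QQ$. These fields are the subject of this note.

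As in \cite{new}, we rely on the geometric Lang conjecture.
\begin{enumerate}
\item[(GL)] Every complex projective variety of general type has a dense open subset $U$ such that all irreducible subvarieties meeting $U$ are of general type.
\end{enumerate}
A proof of (GL) has been announced by OpenAI; see \cite[Thm.3.4]{new}. I have not checked that proof. {\it We assume {\rm (GL)} throughout, and the results below depend on it.}

The main theorem needs some terminology, so we begin with two of its consequences.

\begin{cor}\label{ff.cor}
There is a stable, Hilbertian field $F$ that is algebraic over $\Qbar(t)$. Thus the stable fields conjecture fails in transcendence degree $1$.
\end{cor}

To reach transcendence degree 0 we also need the weak Bombieri--Lang conjecture, which is open.
\begin{enumerate}
\item[(BL)] On a positive dimensional variety of general type over a number field, the rational points are not Zariski dense.
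\end{enumerate}

\begin{cor}\label{nf.cor}
If {\rm (BL)} holds, then $\Qbar$ has a stable, Hilbertian subfield.
\end{cor}

A Hilbertian field is not real closed and has no nontrivial Henselian valuation \cite[Lem.15.5.4]{FJ}. So Shelah's conjecture on NIP fields also fails in transcendence degree 1.

\begin{say}[Admissible extensions and HGT morphisms]\label{defs.say}
All fields have characteristic 0. Varieties are reduced but may be reducible. Apart from projective models, we take them to be locally closed in some affine space, so that points are tuples.

A finitely generated extension $A(z)/A$, or the tuple $z$, is {\it of general type} over $A$ if the geometric components of the locus of $z$ over $A$ are of general type. Points count as varieties of general type, so finite extensions are included.

Following \cite{new}, an extension $M/A$ is {\it admissible} if every tuple from $M$ that is of general type over $A$ lies in $A$. An integral $A$-variety $V$ is {\it admissible} if $A(V)/A$ is. By \cite[Lem.4.4]{new}, this means that $V_{\bar A}$ is integral and dominates no positive dimensional variety of general type. Affine spaces and genus 1 curves are examples.

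We say that a morphism $Z\to V$ is of {\it hereditary general type}, or {\it HGT}, if the residue field of every point of the scheme $Z$ is of general type over the residue field of its image. That is, all subvarieties of all geometric fibers are of general type. Quasi-finite morphisms and smooth families of curves of genus $\geq 2$ are HGT. An $A$-variety $X$ is HGT if $X\to \Spec A$ is.
\end{say}

\begin{thm}\label{main.thm}
Let $K=k(t)$, where $k$ is a countable, algebraically closed field of characteristic $0$. If {\rm (BL)} holds, we also allow $K=\QQ$. Let $F_0/K$ be a finite extension and $X_0$ an HGT variety over $F_0$. Then there is an algebraic extension $F/F_0$ such that
\begin{enumerate}
\item $X_0(F)=X_0(F_0)$,
\item for every HGT variety $X$ over $F$, the coordinates of all points of $X(F)$ lie in a single finite extension of $K$, and
\item if $V$ is an admissible $F$-variety and $Z\to V$ is an HGT morphism without rational sections, then $Z(F)\to V(F)$ is not surjective.
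\end{enumerate}
Every algebraic extension of $K$ that satisfies {\rm (2)} and {\rm (3)} is stable.
\end{thm}

\begin{say}[Proof of (\ref{ff.cor}) and (\ref{nf.cor})]
Take $K=\Qbar(t)$, respectively $K=\QQ$. Apply (\ref{main.thm}.3) with $V=\Af^1$ and with $Z$ a finite disjoint union of closed points and of integral curves of degree $\geq 2$ over $\Af^1$. The conclusion is that $\Af^1(F)$ is not thin, so $F$ is Hilbertian. In particular, $F$ is not algebraically closed. \qed
\end{say}

\begin{exmp}
(1) Taking $Z=\emptyset$ in (\ref{main.thm}.3), we see that every admissible $F$-variety has an $F$-point. The order found on $\CC(t)$ in \cite{DF, CFTY} comes from a family of genus 1 curves, only some of which have points. Over $F$ they all do. By contrast, a curve of genus $\geq 2$ stops acquiring points after a finite extension of $K$.

(2) Some restriction on the fibers is needed in (\ref{main.thm}.3). The conics $x^2=uy^2+vz^2$ over the $(u,v)$-plane have no rational section. By Tsen's theorem, each of them has a point over every algebraic extension of $k(t)$ over which it is defined.
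\end{exmp}

The construction uses the countability of $k$, and I do not know how to avoid this.

\begin{ques}
Is there a stable algebraic extension of $\CC(t)$ other than its algebraic closure?
\end{ques}

\begin{say}
The field of \cite{new} is a tower of admissible extensions, so no HGT variety ever gains a point. A proper algebraic extension is never admissible. We can protect only finitely many HGT varieties at each stage, and closed points have to take the place of generic points.

These closed points come from a version of Hilbert's irreducibility theorem for HGT morphisms (\ref{hilb.prop}). Over number fields, assuming (BL), such a result is due to Bresciani \cite{Bre}. Over $\CC(t)$ it is close to the theorem of Graber, Harris, Mazur and Starr \cite{GHMS} on sections over very general curves. Since our $k$ is countable, very general curves are not available. We first bound the degrees of all sections, using fibered powers in the manner of \cite{CHM, AV}. We then need a large family of sections to force rational curves in the fibers. Koll\'ar proves this in \cite{Kol}; the variant (\ref{sections.lem}) also makes these curves have degree 1.

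The proof of stability is a back-and-forth argument with subfields over which the ambient field is admissible. The use of admissibility and of (GL) for this purpose is due to \cite{new}. Since $F/\Qbar$ is not admissible, their theorem does not apply to $F$, and we give a complete argument.

In the next two statements, $K=k(t)$ for an arbitrary field $k$ of characteristic 0, or $K=\QQ$ and (BL) holds.
\end{say}

\begin{prop}\label{hilb.prop}
Let $Z\to \Af^m_K$ be an HGT morphism without rational sections. Then there is an $f\in K^m$ such that $Z_f(K)=\emptyset$.
\end{prop}

\begin{prop}\label{step.prop}
Let $E/K$ be a finite extension, $X$ an HGT variety over $E$, $V$ an admissible $E$-variety and $Z\to V$ an HGT morphism without rational sections. Then there are a finite extension $E'/E$ and a point $v\in V(E')$ such that
\begin{enumerate}
\item $Z_v(E')=\emptyset$, and
\item $X(E')=X(E)$.
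\end{enumerate}
\end{prop}

\begin{say}[Formal properties]\label{formal.say}
(Cf.\ \cite[3.2, 3.3, 4.3, 4.5, 4.6]{new}.) The following do not use (GL).
\begin{enumerate}
\item If $z$ is of general type over $A$ and $A\subset A'$, then $z$ is of general type over $A'$. The converse holds if $A'$ and $A(z)$ are algebraically independent over $A$, for instance if $A'/A$ is algebraic.
\item If $w$ is of general type over $A$ and $z$ is of general type over $A(w)$, then $(w,z)$ is of general type over $A$.
\item Admissibility of extensions is transitive. If $M$ and $L$ are linearly disjoint over $A$, then $M/A$ is admissible iff $ML/L$ is.
\item In a family of varieties, the admissible fibers lie over a constructible subset of the base.
\end{enumerate}
By (1) and (2), HGT morphisms are preserved by base change, composition, fiber products and passing to subvarieties. The property can be checked after extending the ground field.

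For $A\subset M$, let $\cl_M(A)$ be the union of all subfields $A(z)\subset M$ that are of general type over $A$. By (1) and (2) this union is directed, and it is the smallest intermediate field over which $M$ is admissible.

We often use the affine genus 2 curve
$$
\Gamma:=(y^2=x^5+1).
$$
Its powers $\Gamma^p$ are HGT over $\QQ$, and $x:\Gamma^p\to \Af^p$ is finite and surjective.
\end{say}

\begin{say}[Spreading out]\label{spread.say}
(Cf.\ \cite[3.6, 5.2]{new}.) By (GL), an integral variety of general type over any field $A$ has a dense open subset that is HGT. Indeed, we may assume that $A\subset \CC$ is finitely generated. The largest HGT open subset over $\CC$ is invariant under $\operatorname{Aut}(\CC/A)$, so it is defined over $A$.

There is also a relative version. Let $Y\to S\subset \Af^p$ be a dominant morphism of integral $A$-varieties such that $A(Y)/A(S)$ is of general type. Let $Y'$ be a component of $Y\times_{\Af^p}\Gamma^p$ that dominates $Y$. It is of general type by (\ref{formal.say}.1--2), so it has a dense HGT open subset $U$. Since $Y'\to Y$ is finite, the complement of the image of $Y'\setminus U$ is dense and open in $Y$. It is HGT over $S$ by (\ref{formal.say}.1). We use three consequences.
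\begin{enumerate}
\item Let $a$ be an $n$-tuple and let $z$ be of general type over $B(a)$. Then there are an HGT morphism $Z\to \Af^n\times \Af^p$ over $\QQ$ and a $b\in B^p$ such that $z$ is a point of the fiber $Z_{a,b}$.
\item The pairs of fields $(M,B)$ with $M/B$ admissible form an elementary class.
\item If a morphism over an ultraproduct of fields is HGT, then almost all of the morphisms representing it are HGT.
\end{enumerate}
For (1), choose $b$ such that $z$ is of general type over $\QQ(a,b)$, and shrink the locus of $(a,b,z)$ over $\QQ$. By (1), $M/B$ is admissible iff $Z_b(M)=Z_b(B)$ for every HGT morphism $Z\to \Af^p$ over $\QQ$ and every $b\in B^p$. This gives (2). For (3), spread the morphism out over an integral $\QQ$-variety. By the relative version and Noetherian induction, it is HGT over a dense open subset of this variety.
\end{say}

\begin{lem}\label{fg.lem}
Let $M/B$ be admissible, $a\in M^n$, and $Z\to \Af^n\times \Af^p$ an HGT morphism over $\QQ$. Then the points of $\bigcup_{b\in B^p}Z_{a,b}(M)$ generate a finitely generated extension of $B$. In particular, $\cl_M(B(a))$ is countably generated over $B$.
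\end{lem}

Proof. The last claim follows from the first and (\ref{spread.say}.1), since there are only countably many $Z$.

The fields $M$ and $\bar B$ are linearly disjoint over $B$. Hence $M\bar B/\bar B$ is admissible, and an intermediate field $E$ of $M/B$ is finitely generated if $E\bar B/\bar B$ is. So we may assume that $B$ is algebraically closed. Then every $b$ lifts to $\Gamma^p(B)$. Replacing $Z$ by $Z\times_{\Af^p}\Gamma^p$, which is HGT over $\Af^n$, we may assume that $p=0$.

If the claim fails, there are $z_1,z_2,\ldots\in Z_a(M)$ such that
$$
B(a,z_1,\dots,z_{i-1})\subsetneq B(a,z_1,\dots,z_{i})\quad\mbox{for every } i.
\eqno{(\ref{fg.lem}.1)}
$$
This condition passes to subsequences and is expressed by a set of formulas in the pair $(M,B)$. By Ramsey's theorem and compactness, after going to an elementary extension of $(M,B)$, we may assume that the $z_i$ are indiscernible over $\Qbar(a)$. The new pair is admissible by (\ref{spread.say}.2).

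Set $A_i:=\Qbar(a,z_1,\dots,z_i)$, and let $V_i$ be the locus over $A_i$ of any $z_j$ with $j>i$. Over $\bar M$, the $V_i$ form a decreasing chain of closed sets, which is constant for $i\geq N$, say. Put $V:=V_N$. The variety $V_{N+1}=V\times_{A_N}A_{N+1}$ is integral and has the smooth rational point $z_{N+1}$. Therefore $V$ is geometrically integral. It is of general type since $Z$ is HGT, and $\dim V>0$ by (\ref{fg.lem}.1). Moreover, $A_{N+r}=A_N(V^r)$ for every $r$.

For $r\gg 1$, let $Q_r\subset A_{N+r}$ be the subfield given by (\ref{powers.say}). It is of general type over $\Qbar$, hence $Q_r\subset B$ by admissibility. Thus
$$
[BA_{N+r}:BA_N]\leq [A_{N+r}:A_NQ_r]
$$
is bounded independently of $r$. This contradicts (\ref{fg.lem}.1). \qed

\begin{say}[Fibered powers]\label{powers.say}
(Cf.\ \cite{CHM}, \cite[Thm.0.1]{Abr}.) For a family of positive dimensional varieties of general type, the $r$-pointed birational moduli map is a rational map defined on the $r$th fibered power. It identifies two general $r$-tuples in a general fiber only if they differ by a birational automorphism of that fiber. Abramovich's theorem says that its image is of general type for $r\gg 1$.

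In terms of fields, this reads as follows. Let $A/\Qbar$ be finitely generated and let $V$ be a geometrically integral $A$-variety of general type with $\dim V>0$. Then, for $r\gg 1$, there is a subfield $\Qbar\subset Q_r\subset A(V^r)$, of general type over $\Qbar$, such that
$$
[A(V^r):AQ_r]\leq |\Bir(V_{\bar A})|<\infty.
$$
\end{say}

The next result says that the sections of HGT morphisms in a bounded family have bounded degree. We write $\prod^*$ for ultraproducts with respect to a given ultrafilter.

\begin{lem}\label{bounded.lem}
Let $L=\prod^*L_i$ be an ultraproduct of fields and $V$ a geometrically integral $L$-variety, represented by $L_i$-varieties $V_i$. Then $\prod^*L_i(V_i)$ is an admissible extension of $L(V)$.
\end{lem}

Proof. Consider first $V=\Af^1$. By (\ref{spread.say}.1), it is enough to show the following. If $Z\to \Af^1\times \Af^p$ is an HGT morphism over $\QQ$, then the coordinates of the points of $Z_{t,b}(l(t))$ have bounded degree, uniformly in the field $l$ and in $b\in l^p$. Every such point is defined over a finitely generated field, so we may take $l=\CC$.

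Let $\CC^*\subset \CC(t)^*$ be nonprincipal ultrapowers, indexed by $i\in{\mathbb N}$. Since $\CC(t)/\CC$ is admissible, so is $\CC(t)^*/\CC^*$ by (\ref{spread.say}.2). By (\ref{fg.lem}), there is a finite tuple $w=(w_i)$ such that $Z_{t,b}(\CC(t)^*)=Z_{t,b}(\CC^*(t,w))$ for every $b\in(\CC^*)^p$. Let $h_i\geq 1$ bound the degrees of the coordinates of $w_i$. Every element of $\CC^*(t,w)$ is represented by a sequence of functions of degree $O(h_i)$. If the degrees in question were unbounded, we could choose for each $i$ a point of some $Z_{t,b_i}(\CC(t))$ of degree $>ih_i$, a contradiction.

The case $V=\Af^m$ follows by induction. Set $P:=\prod^*L_i(x_1,\dots,x_{m-1})$. In the tower
$$
L(x_1,\dots,x_m)\subset P(x_m)\subset {\textstyle\prod^*}L_i(x_1,\dots,x_m),
$$
the first step is admissible by induction and (\ref{formal.say}.3), and the second by the case $m=1$.

In general, $L(V)$ is finite over some $L(x)=L(x_1,\dots,x_m)$. Then $\prod^*L_i(V_i)=L(V)\otimes_{L(x)}\prod^*L_i(x)$, and we conclude by (\ref{formal.say}.3). \qed

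\begin{lem}\label{pieces.lem}
Let $V$ be an admissible $A$-variety and $Z\to V$ an HGT morphism. Then $Z$ is a finite disjoint union of locally closed subvarieties $Y$, each of which is
\begin{enumerate}
\item either {\rm sectionless:} $Y_L\to V_L$ has no rational section for any field $L\supset A$,
\item or {\rm constant:} $Y$ is isomorphic over $V$ to an open subset of $H\times V$, where $H$ is an HGT variety over $A$.
\end{enumerate}
\end{lem}

Proof. By Noetherian induction, it is enough to find a dense open subset of one of these types in any integral affine $Y\subset Z$. Assume that no dense open subset is sectionless. For every dense open $Y_i\subset Y$, choose a rational section over some field $L_i$. Take an ultrafilter that refines the filter given by shrinking $Y_i$. The sections define an embedding $A(Y)\subset \prod^*L_i(V)$ over $A(V)$. Since $A(Y)/A(V)$ is of general type, (\ref{bounded.lem}) shows that $A(Y)\subset L(V)$ for some $L\supset A$. We may assume that $L/A$ is finitely generated.

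Set $A':=\cl_{A(Y)}(A)$. This field is finitely generated over $A$, hence of general type, so $A'=A(H)$ for an HGT variety $H$. Since $L(V)/L$ is admissible, $A'\subset L$. Thus
$$
A'(V)\subset A(Y)\subset L(V),
$$
and we need to prove that the first inclusion is an equality.

Replacing $A$ by $A'$, we may assume that $Y$ is admissible. By descending to a countable field and extending scalars, we may also assume that $A=\CC$ and that there is a dominant map $T\times V\dashrightarrow Y$ over $V$, with $T$ integral.

For general $v\in V(\CC)$, the subfield $\CC(Y_v)\subset \CC(T)$ is of general type. By the theorem of Maehara, completed by Hacon and McKernan, a finitely generated extension of $\CC$ has only finitely many intermediate fields of general type \cite{Mae}, \cite[Cor.1.4]{HM}. So the same subfield $\CC(Y')$ occurs for a Zariski dense set of $v$. A function on $Y$ is then constant along the fibers of $T\times V\dashrightarrow Y'\times V$, since this holds over a dense set of $v$. The resulting map $Y'\times V\dashrightarrow Y$ is birational on a dense set of fibers, hence birational. Since $Y$ is admissible, $Y'$ is a point. \qed

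\begin{say}[Proof of (\ref{hilb.prop})]\label{hilb.pf}
Decompose $Z$ as in (\ref{pieces.lem}). A $K$-point of a constant piece lies on a rational section, so the constant pieces have no $K$-points. Thus we may always assume that $Z$ is sectionless.

We start with $m=1$ and $K=k(t)$. Let $d$ be the dimension of the generic fiber of $Z$, and let $\Sigma_e\subset \PP^{2e+1}_k$ be the open set of rational functions of degree $e\geq 1$. We prove a more precise claim:
$$
D_e:=\{f\in \Sigma_e(k): Z_f(K)\neq\emptyset\}\quad\mbox{is not Zariski dense if } e>d.
\eqno{(\ref{hilb.pf}.1)}
$$
If it is dense, choose an ultrafilter on $D_e$ containing the traces of all dense open sets, and set $L:=\prod^*k$. We get an $f\in L(t)$ which is a generic point of $\Sigma_e$ over $k$, and a point $z\in Z_f(\prod^*k(t))$. By (\ref{bounded.lem}), $z\in Z_f(L(t))$.

Spread out the coefficients of $f$ and $z$ and extend scalars to $\bar k$. This gives an irreducible variety $S$ dominating $\Sigma_e$, and a rational map from $\PP^1_t\times S$ to a model of $Z$ over $\bar k$. Let $Y$ be a smooth projective model of its image on which
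$$
(t,x):Y\to \PP^1_t\times \PP^1_x
$$
is a morphism, where $x$ is the coordinate on $\Af^1_K$. This morphism is surjective. Its general fibers have dimension $\leq d$, and their components are of general type since $Z$ is HGT. General points of $S$ give a covering family of sections of $t$. By (\ref{sections.lem}), the geometric generic fiber of $t$ is covered by sections of $x$. A general one is a rational section of $Z$ over $\bar K$. This contradiction proves (\ref{hilb.pf}.1).

Next let $m=1$ and $K=\QQ$. This is the case treated in \cite{Bre}; here is a short argument along the same lines. We use induction on $d$, the case of an empty generic fiber being clear. Let $W\to \PP^1$ be a smooth projective model of a geometric component of $Z$ that dominates $\Af^1$, with general fiber $G$. By (\ref{mmp.lem}), $K_W+G$ is pseudo-effective. Since $K_W$ is big on $G$, the divisor $K_W+cG$ is big for $c\gg 1$, and hence for every $c>1$.

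For general $h\in \Sigma_e$, the base change of $W$ by $h$ is smooth, and its canonical class is numerically the pull-back of $K_W+(2-\frac2e)G$. So it is of general type if $e\geq 3$. By (\ref{hilb.pf}.1), applied to $Z_{\QQ(t)}$, we can choose $h\in \QQ(t)$ such that this holds for every $W$ and $h^*Z$ has no rational section. Let $Z'$ be the disjoint union of the Zariski closure of $(h^*Z)(\QQ)$ and of the finite poles of $h$. By (BL), the generic fiber of $Z'\to\Af^1$ is empty or has dimension $<d$. By induction, $Z'_u(\QQ)=\emptyset$ for some $u\in \QQ$. Take $f:=h(u)$.

Finally let $m>1$. The field $K':=K(x_1,\dots,x_{m-1})$ is a rational function field in one variable over a subfield. By the first case, there is a $g\in K'$ such that the fiber of $Z$ over $(x_1,\dots,x_{m-1},g)$ has no $K'$-point. Let $U\subset \Af^{m-1}$ be the domain of $g$. The restriction of $Z$ to the graph of $g$, together with $\Af^{m-1}\setminus U$, is HGT over $\Af^{m-1}$ and has no rational section. Induction on $m$ gives an $f'\in U(K)$, and $f:=(f',g(f'))$ works. \qed
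\end{say}

The two geometric lemmas just used hold over any algebraically closed field of characteristic 0 and do not need (GL).

\begin{lem}\label{mmp.lem}
Let $W$ be a smooth, irreducible, projective variety and $x:W\to \PP^1$ a surjective morphism whose general fiber $G$ has no uniruled component. If $K_W+G$ is not pseudo-effective, then $W$ is covered by sections of $x$.
\end{lem}

Proof. The divisor $G$ is $\QQ$-linearly equivalent to a klt boundary. By \cite[Cor.1.3.3]{BCHM}, there are a birational contraction $W\dashrightarrow W'$ and a Mori fiber space $W'\to R$ such that $-(K_{W'}+G')$ is relatively ample, where $G'$ is the transform of $G$. Since $G$ is general, none of its components is contracted.

The general fiber $\Phi$ of $W'\to R$ is uniruled, so $x$ is not constant on it. Hence some component of $G'$ dominates $R$; let $N$ be its normalization. By adjunction, $(K_{W'}+G')|_N=K_N+\Delta$ with $\Delta\geq 0$. If $\dim\Phi\geq 2$, then $K_N$ is negative on general complete intersection curves in the general fiber of $N\to R$. Then $N$ is uniruled by \cite{MM}, contrary to our assumption. Thus $\Phi\cong \PP^1$ and $(G'\cdot \Phi)<2$, so $x$ has degree 1 on $\Phi$. \qed

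\begin{lem}\label{sections.lem}
Let $Y$ be a smooth, irreducible, projective variety of dimension $d+2$ and $(t,x):Y\to \PP^1\times \PP^1$ a surjective morphism whose general fiber has no uniruled component. Let $\{\sigma_s\}$ be an irreducible family of sections of $t$ that covers $Y$. Assume that the functions $x\circ \sigma_s$ form a dense subset of $\Sigma_e$ for some $e>d$. Then the geometric generic fiber $W$ of $t$ is covered by sections of $x$.
\end{lem}

Proof. Note that $W$ is irreducible since $t$ has a section. A general $\sigma=\sigma_s$ is a free curve, so the space of sections has dimension $-(K_Y\cdot\sigma)+d-1$ at $\sigma$. This dimension is at least $2e+1$. If $G$ is a general fiber of $x$ and $K_{Y/\PP^1}$ is taken relative to $t$, we get
$$
\bigl((K_{Y/\PP^1}+G)\cdot \sigma\bigr)\leq (d-2e-2)+2+e=d-e<0.
$$
So $K_{Y/\PP^1}+G$ is not pseudo-effective.

Suppose that $K_W+G|_W$ is pseudo-effective. Let $H$ be a general very ample divisor and $0<\epsilon<1$ rational. For sufficiently divisible $n$, the sheaf
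$$
t_*{\mathcal O}_Y\bigl(n(K_{Y/\PP^1}+G+\epsilon H)\bigr)
$$
is then nonzero. It is nef by the weak positivity theorem for log canonical pairs; see \cite[Thm.4.13]{Cam} or \cite[Thm.1.1]{Fuj}. A nonzero nef vector bundle on $\PP^1$ has a nonzero section. Letting $\epsilon\to 0$, we find that $K_{Y/\PP^1}+G$ is pseudo-effective, a contradiction. Now apply (\ref{mmp.lem}). \qed

\begin{say}[Proof of (\ref{step.prop})]
If $\dim V=0$ then $Z=\emptyset$ and we take $E'=E$. Otherwise, shrink $V$ so that there is a finite \'etale $K$-morphism $V\to U$ onto an affine open subset $U\subset \Af^m_K$. Replacing $X$ and $Z$ by disjoint unions of locally closed pieces does not change their points over fields, so we may assume that they are affine. We also add two isolated $E$-points to $X$.

Let $R_Z\to U$ and $R_X\to U$ be the reduced Weil restrictions of $Z$ and of $X\times_EV$ along $V\to U$. Their geometric fibers are products of HGT varieties, so both morphisms are HGT. Furthermore, $R_Z$ has no rational section. Decompose $R_X$ as in (\ref{pieces.lem}). Apply (\ref{hilb.prop}) to the disjoint union of $R_Z$, of $\Af^m\setminus U$ and of the sectionless pieces of $R_X$. We obtain an $f\in U(K)$. The fiber of $V\to U$ over $f$ is $\Spec E'$ for a finite \'etale $E$-algebra $E'$. Let $v\in V(E')$ be the tautological point. Then
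$$
Z_v(E')=(R_Z)_f(K)=\emptyset.
$$

A point of $X(E')=(R_X)_f(K)$ lies in a constant piece of $R_X$, so it extends to a section over a neighborhood $U'$ of $f$. In other words, it is the restriction of an $E$-morphism $V\times_UU'\to X$. Since $V$ is admissible and $X$ is HGT, this morphism is constant and its value is an $E$-point. Thus $X(E')=X(E)$.

Finally, $\Spec E'$ is connected, since otherwise it would map onto the two isolated points of $X$. So $E'$ is a field. \qed
\end{say}

\begin{say}[Proof of (\ref{main.thm}), existence]
We build finite extensions $F_0\subset F_1\subset\cdots$ and HGT varieties $X_n$ over $F_n$ such that $X_{n+1}$ contains the base change of $X_n$ and $X_n(F_{n+1})=X_n(F_n)$. Each $F_n$ is countable. So we can arrange that every HGT variety $X$ and every HGT morphism $Z\to V$ defined over some $F_n$ is treated at one later step.

To treat $X$ at step $n$, set $F_{n+1}:=F_n$ and $X_{n+1}:=X_n\amalg X$. To treat $Z\to V$, do nothing unless $V$ is admissible and there is no rational section over $F_n$. In that case, apply (\ref{step.prop}) with $E=F_n$ and $X=X_n$, and set $F_{n+1}:=E'$ and $X_{n+1}:=X_n\amalg Z_v$.

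The union $F:=\bigcup F_n$ satisfies $X_n(F)=X_n(F_n)$ for every $n$. This gives (\ref{main.thm}.1--3). \qed
\end{say}

\begin{say}[Saturated models]\label{sat.say}
Let now $F/K$ be any algebraic extension satisfying (\ref{main.thm}.2--3). Set $\lambda:=2^{\aleph_0}$ and choose a $\lambda^+$-saturated ultrapower $M=\prod^*F$; see \cite[Sec.6.1]{CK}. Set $C:=\prod^*k$ if $K=k(t)$, and $C:=\QQ$ if $K=\QQ$. In the first case, every element of $C$ is the $x$-coordinate of a point of $\Gamma(C)$. In the second case, all tuples from $C$ that appear below can be omitted. We claim that
\begin{enumerate}
\item $\cl_M(F)=FC$, and
\item property (\ref{main.thm}.3) holds for $M$ in place of $F$.
\end{enumerate}

The curve $\Gamma$ shows that $FC\subset \cl_M(F)$. Conversely, a tuple $z$ from $M$ of general type over $F$ lies on an HGT variety $X$ over $F$. By (\ref{main.thm}.2), it has coordinates in $\prod^*E$ for some finite extension $E/K$ inside $F$, over which we may assume that $X$ is defined. If $K=k(t)$, then $E$ is the function field of a curve over $k$, so $\prod^*E$ is admissible over $EC$ by (\ref{bounded.lem}). Hence $z\in X(EC)$. If $K=\QQ$, then $X(E)$ is finite by (BL), applied to the components of its closure. Hence $z\in X(E)$. This proves (1).

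For (2), represent $Z\to V$ by morphisms $Z_i\to V_i$ over $F$. By (\ref{formal.say}.4) and (\ref{spread.say}.3), for almost all $i$, $V_i$ is admissible and $Z_i\to V_i$ is HGT. If almost all $Z_i\to V_i$ had rational sections, then so would $Z\to V$ by (\ref{bounded.lem}). Thus, for almost all $i$, there is a $v_i\in V_i(F)$ that does not lift to $Z_i(F)$. The point $(v_i)\in V(M)$ does not lift to $Z(M)$.

Call a subfield $B\subset M$ {\it good} if $M/B$ is admissible and $B=AC$ for some field $A\supset F$ with $|A|\leq \lambda$. By (1) and (\ref{fg.lem}), $\cl_M(F(N))$ is good for every subset $N\subset M$ of size $\leq\lambda$.
\end{say}

\begin{lem}\label{embed.lem}
Let $B\subset M$ be good and let $E/B$ be a countably generated admissible extension. Then there is a $B$-embedding $E\to M$ whose image is good.
\end{lem}

Proof. Write $E=B(e_1,e_2,\dots)$, and let $V_j$ be the locus of $(e_1,\dots,e_j)$ over $B$. The $V_j$ are admissible. Choose $A\supset F$ such that $B=AC$, $|A|\leq\lambda$ and all $V_j$ are defined over $A$. For a sequence $v=(v_1,v_2,\dots)$ and a morphism $Y\to V_j$, let $Y_v$ denote the fiber over $(v_1,\dots,v_j)$. Consider the following conditions on a sequence $v$ in $M$.
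\begin{enumerate}
\item $(v_1,\dots,v_j)\in V_j(M)$ for every $j$.
\item $Y_v(M)=\emptyset$ for every HGT morphism $Y\to V_j$ over $A$ with $Y_e(E)=\emptyset$.
\end{enumerate}
Given finitely many of them, pull back the $Y$ involved to a single $V_j$ and take their disjoint union. It has no rational section over $B$. Since $M(V_j)/B(V_j)$ is admissible by (\ref{formal.say}.3), it has no rational section over $M$ either. So these finitely many conditions can be met by (\ref{sat.say}.2). By saturation, there is a $v$ that meets all of them.

First we check that $(v_1,\dots,v_j)$ is a generic point of $V_j$ over $B$. If not, there are a polynomial $P$ over $A$ and a $c\in C^p$ such that $P(\,\cdot\,,c)$ vanishes at this point but not on $V_j$. Set
$$
Y:=\bigl\{(u,\gamma)\in V_j\times \Gamma^p: P(u,x(\gamma))=0 \mbox{ and } P(\,\cdot\,,x(\gamma))|_{V_j}\not\equiv 0\bigr\}.
$$
This is HGT over $V_j$ and $Y_v(M)\neq\emptyset$. On the other hand, $\Gamma(E)=\Gamma(B)$ and $(e_1,\dots,e_j)$ is generic over $B$, so $Y_e(E)=\emptyset$. This contradicts (2). Thus $e\mapsto v$ defines a $B$-embedding, and we identify $E$ with its image.

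It remains to see that $M/E$ is admissible. Let $z$ be a tuple from $M$ of general type over $E$. Then it is of general type over $A(v_1,\dots,v_j,c)$ for some $j$ and $c\in C^p$. After appending to $z$ a point of $\Gamma^p(C)$ above $c$, it is of general type over $A(v_1,\dots,v_j)$. By (\ref{spread.say}.1), $z\in Z_v(M)$, where $Z\to V_j$ is defined over $A$ and is pulled back from an HGT morphism over $\QQ$.

By (\ref{fg.lem}), applied to $E/B$, the points of $Z_v(E)$ generate a finitely generated extension of $B$. Increasing $j$ and pulling back $Z$, we may assume that they are all defined over $B(v_1,\dots,v_j)=B(V_j)$. That is, they are rational sections over $B$. Now decompose $Z$ over $A$ as in (\ref{pieces.lem}). A sectionless piece $Y$ has $Y_v(E)=\emptyset$, hence $Y_v(M)=\emptyset$ by (2). So $z$ lies in a constant piece, where it corresponds to $(h,v_1,\dots,v_j)$ for some $h\in H(M)$. Since $H$ is HGT and $M/B$ is admissible, $h\in H(B)$. Therefore $z$ lies in $E$. \qed

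\begin{say}[Proof of (\ref{main.thm}), stability]
Let $g:B\to B'$ be an isomorphism between good subfields of $M$, and let $a\in M$. The field
$$
E_a:=\cl_M(B(a))
$$
is admissible over $B$. By (\ref{fg.lem}) it is countably generated over $B$, hence good. By (\ref{embed.lem}), applied over $B'$, the map $g$ extends to an isomorphism from $E_a$ onto a good subfield. The same holds for $g^{-1}$. So the isomorphisms between good subfields form a back-and-forth system, and they are all elementary.

Let $N\subset M$ have size $\leq \lambda$. We show that there are at most $\lambda$ complete 1-types over $N$; they are all realized in $M$. Write $B:=\cl_M(F(N))=AC$ with $F(N)\subset A$ and $|A|\leq\lambda$. For each $a\in M$, choose generators $a=a_1,a_2,\dots$ of $E_a/B$, and let
$$
I_a\subset B[X_1,X_2,\dots]
$$
be the ideal of their relations. It is countably generated. If an automorphism of $B/A$ maps $I_a$ to $I_{a'}$, then it extends to an isomorphism $E_a\to E_{a'}$ sending $a$ to $a'$. So $a$ and $a'$ have the same type over $N$. It is therefore enough to show that the countably generated ideals form at most $\lambda$ orbits under $\operatorname{Aut}(B/A)$.

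If $K=\QQ$, then $B=A$ and there are at most $\lambda^{\aleph_0}=\lambda$ such ideals. If $K=k(t)$, enlarge $A$ inside $B$, keeping $|A|\leq\lambda$, so that $l:=A\cap C$ is algebraically closed and $A$ and $C$ are linearly disjoint over $l$. Every automorphism of $C/l$ then extends to $B/A$. By saturation, $C/l$ has transcendence degree $>\lambda$. Fix an algebraically closed intermediate field $l_1$ of transcendence degree $\aleph_0$ over $l$. Any countable subset of $C$ can be moved into $l_1$ by an automorphism of $C/l$. Hence every orbit contains an ideal generated by countably many polynomials with coefficients in $Al_1$. Again there are at most $\lambda^{\aleph_0}=\lambda$ of these. Thus $F$ is stable. \qed
\end{say}

\end{document}
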